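\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title[General boundary dynamics]{Stationary states of exclusion processes driven by a general boundary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A one-dimensional symmetric exclusion process is coupled at one end to a finite Markov chain. We assume only that this chain has a unique stationary state, under which the contact site is not deterministic. We prove that the chain acts as a reservoir: the empirical density obeys a law of large numbers, with optimal rate, and a central limit theorem. The proofs rely on an entropy estimate and on a multiscale coupling.
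\end{abstract}

\maketitle

\section{Introduction}

This article concerns a question of H. Spohn, first studied by Erignoux, Landim and Xu \cite{elx}: what is the stationary density of a boundary driven exclusion process whose boundary dynamics is not reversible? Without detailed balance, the bound on the entropy production used in the classical approach \cite{els} is not available.

A law of large numbers is proved in \cite{elx} in three cases: the boundary generator does not increase degrees, or its rates depend weakly on the configuration, or it is speeded-up. Erignoux \cite{e} obtained the hydrodynamic limit in the first two cases, and left open the case of rates which depend strongly on the configuration. Slowed-down boundaries are treated in \cite{egn1,egn2,lms}, and there the limiting equation may have several stationary solutions \cite{lms}. The problem of fluctuations for nonreversible boundaries is raised in \cite{egn2}.

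We remove the degree condition, the smallness condition and the speeding-up. For every irreducible boundary chain, and more generally under hypothesis \eqref{H} below, we prove the hydrostatic limit with the optimal rate and the hydrodynamic limit. We also show that the stationary fluctuations are those found for ordinary reservoirs in \cite{s,lmo}. In particular, a boundary of this kind which runs at the speed of the bulk never sustains two macroscopic profiles. Some hypothesis is needed: we prove that the law of large numbers fails for the majority rule proposed in \cite[Remark 2.3]{elx}.

The dual branching process of \cite{elx} need not die out in this generality, and we do not use it. In a time $T$, about $\sqrt T$ particles or holes reach the boundary from afar, while the boundary creates of the order of $T$ independent random ones. We show that the former can be hidden among the latter at an entropy cost of order one per dyadic scale. The ergodic theorem and a renewal argument then turn this borderline bound into uniqueness of the stationary state on the half-line.

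Several tools have precedents. Block couplings with renewal are used for $g$-measures in \cite{jop,bcjo}, and the order $n^{-1/2}$ is critical there too. Bounding a distance between laws by the overlap of two replicas is familiar from \cite{mp,ls}. Truncated Wasserstein distances are used as in \cite{hm}.

\section{Notation and Results}

Fix $p\ge0$. Let $\Lambda^*_p=\{-p,\dots,0\}$ and $\Lambda_N=\{1,\dots,N-1\}$, and let $L_l$ be the generator of any Markov chain on $\{0,1\}^{\Lambda_p^*}$. As in \cite{elx}, consider on $\{0,1\}^{\Lambda^*_p\cup\Lambda_N}$ the generator
\[
L_N=L_l+\sum_{x=0}^{N-2}L_{x,x+1}+L_{r,N}\;.
\]
Here $L_{x,x+1}$ exchanges $\eta_x$ and $\eta_{x+1}$ at rate one. The generator $L_{r,N}$ replaces $\eta_{N-1}$, at rate one, by an independent Bernoulli variable of parameter $\beta\in(0,1)$.

\subsection{Boundary dynamics with a unique stationary state}
Our only hypothesis is that
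\begin{equation}\label{H}\tag{H}
L_l\text{ has a unique stationary state }\mu\;,\quad\text{and}\quad 0<E_\mu[\eta_0]<1\;.
\end{equation}
It holds if $L_l$ is irreducible. By Lemma \ref{acc}, $L_N$ has then a unique stationary state $\mu_N$. Let $\rho_N(x)=E_{\mu_N}[\eta_x]$.

\begin{theorem}\label{t1}
Assume \eqref{H}. There exists $\alpha\in(0,1)$, depending only on $L_l$, such that, with $\bar u(r)=\alpha+(\beta-\alpha)r$, for all $\epsilon>0$ and all intervals $I\subset\Lambda_N$,
\[
\max_{0\le x<N}|\rho_N(x)-\bar u(x/N)|\le \frac{C(\epsilon)}{N^{1-\epsilon}}\;,\qquad
E_{\mu_N}\Big[\Big(\sum_{x\in I}[\eta_x-\bar u(x/N)]\Big)^2\Big]\le C|I|\;.
\]
In particular, for every continuous $G:[0,1]\to\bb R$,
\[
E_{\mu_N}\Big[\,\Big|\frac1N\sum_{x\in\Lambda_N}G(x/N)\,[\eta_x-\bar u(x/N)]\Big|\,\Big]\longrightarrow0\;,
\]
and this expectation is $O(N^{-1/2})$ if $G$ is of class $C^1$.
\end{theorem}

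The rate $N^{-1/2}$ is optimal, by the next result. Let $\chi(u)=u(1-u)$.

\begin{theorem}\label{t2}
Assume \eqref{H}, and let $G\in C^1([0,1])$. Under $\mu_N$, the variable $N^{-1/2}\sum_{x\in\Lambda_N}G(x/N)[\eta_x-\bar u(x/N)]$ converges in law to a centered Gaussian variable of variance
\[
\int_0^1\chi(\bar u)\,G^2\,dr-2(\beta-\alpha)^2\iint_{0<r<r'<1}r(1-r')\,G(r)G(r')\,dr\,dr'\;.
\]
\end{theorem}

Let $\pi^N(\eta)=N^{-1}\sum_{x\in\Lambda_N}\eta_x\delta_{x/N}$ be the empirical measure.

\begin{theorem}\label{t3}
Assume \eqref{H}, and that $\pi^N(\eta(0))$ converges in probability to $u_0(r)\,dr$. For each $t>0$, $\pi^N(\eta(tN^2))$ converges in probability to $u(t,r)\,dr$, where $\partial_tu=\Delta u$, $u(0,\cdot)=u_0$, $u(t,0)=\alpha$ and $u(t,1)=\beta$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.4]{elx}, site $1$ flips at a rate $c(\eta_1,\dots,\eta_p)$. Taking these $p$ sites, with their stirring, as the boundary chain, we see that the conclusion of that theorem holds for every positive function $c$. Theorem \ref{t1} also proves the conjecture of \cite[Remark 2.2]{elx}. Indeed, that chain has a unique stationary state \cite[Lemma 3.3]{elx} and is particle-hole symmetric, so that \eqref{H} holds and $\alpha=1/2$.
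\end{remark}

\begin{remark}
We do not treat chains with a unique stationary state for which $E_\mu[\eta_0]\in\{0,1\}$. Apart from the instances covered by \cite{elx}, that case remains open.
\end{remark}

These three theorems are deduced in Section \ref{s5} from the next one.

\subsection{The process on the half-line}
Let $\bb N=\{1,2,\dots\}$, and let $P_t$ be the Feller semigroup on $\{0,1\}^{\Lambda_p^*\cup\bb N}$ generated by $L_l+\sum_{x\ge0}L_{x,x+1}$.

\begin{theorem}\label{t4}
Assume \eqref{H}. The semigroup $P_t$ has a unique invariant probability measure $\nu$. For every cylinder function $f$, every $\epsilon>0$ and $t\ge1$,
\[
\sup_\eta|P_tf(\eta)-E_\nu[f]|\le C(f,\epsilon)\,t^{-1/2+\epsilon}\;.
\]
\end{theorem}

The density in Theorem \ref{t1} is $\alpha=E_\nu[\eta_0]$. The exponents $-1/2$ in Theorem \ref{t4} and $-1$ in Theorem \ref{t1} cannot be lowered, as an ordinary reservoir at site $0$ shows. The proof of Theorem \ref{t4} occupies Sections \ref{s3} and \ref{s4}.

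\subsection{The majority rule}
Consider the exclusion process on $\Lambda_N$, with the same right reservoir, in which $\eta_1$ is replaced at rate one by the majority value of $\eta_2,\dots,\eta_{2m}$. It has a unique stationary state, but its boundary chain has two absorbing states. The next result, proved in Section \ref{s6}, confirms for $m\ge3$ the picture suggested in \cite[Remark 2.3]{elx}.

\begin{theorem}\label{t5}
Let $m\ge3$ and $\bar u_i(r)=i+(\beta-i)r$. Every limit point of the stationary law of $\pi^N$ is carried by the two measures $\bar u_0(r)\,dr$ and $\bar u_1(r)\,dr$. If $\beta=1/2$, each of them has limiting probability $1/2$.
\end{theorem}

\section{Proof of Theorem \ref{t4}: the entropy estimate}\label{s3}

Assume \eqref{H}. The constants $C,c>0$ may change from line to line. We write $\<h,\phi\>=\sum_{x\ge1}h(x)\phi(x)$.

\subsection{Graphical construction}
Each bond $(x,x+1)$, $x\ge0$, has a rate one Poisson clock. Each site of $\bb N$ carries a \emph{ball}, whose value is $0$ or $1$. A ring of $(x,x+1)$, $x\ge1$, exchanges two balls. At a ring of $(0,1)$ the ball at site $1$ is \emph{read}: its value becomes $\eta_0$, and it is replaced by a new ball carrying the former value of $\eta_0$. For $D\subset\bb N$, let $D_t$ be the set of positions at time $t$ of the unread balls which started in $D$.

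Let $q_t$ be the kernel of the walk on $\bb Z$ which jumps to each neighbor at rate one. Let $Q_t(x,y)=q_t(x-y)-q_t(x+y)$ be the kernel of this walk killed at $0$. We use the following standard facts. The function $q_t$ is even and non-increasing on $\bb Z_+$. One has $q_t\le Ct^{-1/2}$, and $q_t(z)\ge ct^{-1/2}$ if $t\ge1$ and $|z|\le3\sqrt t$. Moreover,
\begin{equation}\label{rw}
q_t(z-1)-q_t(z+1)=\frac zt\,q_t(z)\;,\qquad \sum_yQ_t(x,y)\le\frac{Cx}{\sqrt t}\;.
\end{equation}
In particular, $Q_t(1,z)=(z/t)q_t(z)$.

By Dynkin's formula, for $\gamma\in\bb R$ and finitely supported $\phi$,
\begin{equation}\label{duh}
\<\eta(t)-\gamma,\phi\>=\<\eta(0)-\gamma,Q_t\phi\>+\int_0^t[\eta_0(s)-\gamma]\,Q_{t-s}\phi(1)\,ds+M_t\;.
\end{equation}
The martingale term satisfies
\[
E[M_t^2]\le\int_0^t\sum_{x\ge0}[Q_s\phi(x+1)-Q_s\phi(x)]^2ds\le\tfrac12\<\phi,\phi\>\;.
\]
The same formula holds for $\one_{D_t}$, with $\eta_0\equiv\gamma=0$. Hence, for finite $I\subset\bb N$,
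\begin{equation}\label{Dt}
P[x\in D_t]=Q_t\one_D(x)\le Cx/\sqrt t\;,\qquad \operatorname{Var}|D_t\cap I|\le|I|\;.
\end{equation}

We also need the computation behind Liggett's comparison inequality \cite[Proposition VIII.1.7]{lig}. Let $A_s$ be a finite set of particles moved by the stirring and absorbed at the boundary, and let $f_s\ge0$ be a space-time harmonic function for one such particle. Then
\begin{equation}\label{prod}
\prod_{y\in A_s}f_s(y)\quad\text{is a supermartingale.}
\end{equation}
Indeed, its drift is minus the sum, over the neighboring unabsorbed pairs $y,y+1\in A_s$, of $[f_s(y+1)-f_s(y)]^2$ times the remaining factors.

\begin{lemma}\label{acc}
Let $n\ge1$, and let $\xi\in\{0,1\}^{\{-p,\dots,n\}}$ restrict on $\Lambda_p^*$ to a point of the support of $\mu$. For the chain generated by $L_l+\sum_{x=0}^{n-1}L_{x,x+1}$, the state $\xi$ is accessible from every state.
\end{lemma}

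\begin{proof}
By \eqref{H}, the chain $L_l$ can reach every point of the support of $\mu$, and thus both values of $\eta_0$. Bring $\eta_0$ to the value $\xi_n$ and carry this value to site $n$ by exchanges. Do the same for the sites $n-1,\dots,1$, and finally adjust the sites of $\Lambda_p^*$.
\end{proof}

Fix from now on an extremal invariant probability measure $\nu$ of $P_t$, and set $\alpha=E_\nu[\eta_0]$. By Lemma \ref{acc}, $0<\alpha<1$.

\subsection{Two walkers in a common environment}
Denote the family of clocks by $\mf N$. For $n\ge1$, let $E_n$ be the following event: in $(n-1,n]$ the bond $(0,1)$ rings exactly once, at a time in $(n-2/3,n-1/3)$, and $(1,2)$ does not ring between this time and $n$. Fix $\theta\in(0,1]$. The time $n$ is \emph{marked} if $E_n$ occurs and an independent coin of bias $\theta$, tossed at time $n$, lands heads. In this subsection constants may depend on $\theta$.

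Let $V_t\subset\bb N$ be the set which starts from an arbitrary $V_0$, is stirred by $\mf N$, loses site $1$ at the rings of $(0,1)$, and gains site $1$ at the marked times. Just before a marked time, $1\notin V_t$. A bond is \emph{internal} when both its endpoints belong to $V_t$.

A \emph{walker} starts from a point of $V_0$. It follows the rings of $\mf N$ on the bonds which are not internal, and it is absorbed when it reaches $0$. It ignores $\mf N$ on internal bonds, and crosses these at rate one according to its own independent clocks. Until it is absorbed, it stays in $V_t$.

Let $X,Y$ be two walkers, and let $\ms F_t$ be the filtration generated by the clocks, the coins and the walkers. In this filtration each walker is a simple random walk absorbed at $0$. Let $\tau$ be the first absorption time. When $X\ne Y$, they jump as independent walks, because a bond joining them is internal. When $X=Y$, they jump independently towards a neighbor in $V_t$, and together towards any other neighbor.

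\begin{lemma}\label{split}
For all $r\ge1$ and $u\ge0$, on the event $\{u<\tau\}$,
\[
\frac1{r^2}\int_{r^2}^{2r^2}P\big[1\le X_{u+s}=Y_{u+s}\le r\,\big|\,\ms F_u\big]\,ds\le Cr^{-1/8}\;.
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is large. All probabilities are conditional on $\ms F_u$. Let $\ell=\lceil r^{1/4}\rceil$ and $t\in[u+r^2,u+2r^2]$. First, $P[1\le X_t\le r^{7/8}]\le Cr^{-1/8}$.

Next we show that $V_t$ has no large gaps. Fix an integer $x\in[r^{7/8},r]$, and let $I=(x,x+\ell]$. Let $V'_s\subset V_s$ evolve as $V_s$, starting from the empty set at time $t-r^2$. Put $f_s(y)=1-Q_{t-s}\one_I(y)$. By \eqref{prod},
\[
\prod_{y\in V'_s}f_s(y)\prod_{\substack{n\text{ marked}\\ t-r^2<n\le s}}f_n(1)^{-1}
\]
is a supermartingale starting from $1$, since it does not jump at the marked times. Except with probability $Ce^{-cr^2}$, there are at least $cr^2$ marked times in $[t-r^2+1,t-r^2/2]$. For each of them, $1-f_n(1)\ge c\,\ell\, r^{7/8-3}$ by \eqref{rw}. If moreover $V_t\cap I=\varnothing$, the supermartingale is at least $\exp\{cr^{1/8}\}$ at time $t$. Hence $P[V_t\cap I=\varnothing]\le C\exp\{-cr^{1/8}\}$, and we may sum this bound over $x$.

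It remains to estimate the probability of
\[
A_t=\{r^{7/8}\le X_t=Y_t\le r\,,\ V_t\cap(X_t,X_t+\ell]\ne\varnothing\}\;.
\]
Call \emph{separation} a jump which takes the pair off the diagonal. On $A_t$, as long as $X$ has no neighbor in $V$, its distance to the next point of $V$ on its right decreases by one at rate $2$, and increases by one at rate at most $2$. The probability that $X$ is absorbed within time $\ell^2$ is at most $C\ell^2r^{-7/4}$. Thus, with probability at least $c$, it gets a neighbor in $V$ within time $\ell^2$. A separation then occurs within one more unit of time with probability at least $c$. Therefore $P[A_t]$ is at most $C$ times the expected number of separations in $(t,t+\ell^2+1]$.

Up to time $\tau$, $|X-Y|$ minus the number of separations is a martingale. Also, $X-Y$ is a martingale whose variance grows at rate at most $4$. The expected number of separations in $[u,u+3r^2]$ is thus at most $Cr$. This gives $\int P[A_t]\,dt\le C\ell^2r\le Cr^{3/2}$, and completes the proof.
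\end{proof}

For $T\ge1$ and $D\subset\bb N$, let
\[
k_T(x,y)=\frac1{(x+y)^2\,[1+(x+y)^2/T]}\;,\qquad \ms E_T(D)=\sum_{x,y\in D}k_T(x,y)\;.
\]

\begin{proposition}\label{two}
If $X_0=x$ and $Y_0=y$, then $\int_0^TP[X_t=Y_t=1]\,dt\le C\,k_T(x,y)$.
\end{proposition}

\begin{proof}
Let $\delta=1/16$ and $\gamma=2+\delta$. Let $K\ge2$ be a large integer, fixed at the end. Until then constants do not depend on $K$. Denote by $(\varrho,\varphi)$ the polar coordinates of $(x+K,y+K)$, and set
\[
\Theta(\varphi)=\cos\big(\gamma[\varphi-\tfrac\pi4]\big)-\cos\tfrac{\gamma\pi}4\;,\qquad
\Phi=\varrho^{-2}\big[\sin2\varphi-\tfrac16(K/\varrho)^\delta\,\Theta(\varphi)\big]\;.
\]
On $[0,\pi/2]$ we have $0\le\Theta\le3\sin2\varphi$. So, for $x,y\ge0$, $\Phi\ge\frac12\varrho^{-2}\sin2\varphi$ and $|\partial_\varrho\Phi|\le7\Phi/\varrho$. Since $\cos(\gamma\pi/4)<0$, the continuous Laplacian of $\Phi$ is
\[
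\Delta\Phi=\tfrac16\gamma^2\cos(\tfrac{\gamma\pi}4)\,K^\delta\varrho^{-4-\delta}=-c_1K^\delta\varrho^{-4-\delta}\;,\qquad c_1>0\;.
\]
Let $\omega(\varrho)=[1+\varrho^2/(100T)]^{-1}$ and $F=\omega\Phi\ge0$. As $|\omega'|\le2\varrho\,\omega/(100T)$ and $\Delta\omega\le8\omega/(100T)$, we get $\Delta F\le\omega\Delta\Phi+F/T$.

The derivatives of $F$ of order $j\le4$ are bounded by $C\omega\varrho^{-2-j}$. The discrete Laplacian of $F$ thus differs from $\Delta F$ by at most $C\omega\varrho^{-6}$. The generator of $(X,Y)$ differs from the discrete Laplacian only on the diagonal, by at most two mixed second differences, each bounded by $C\omega\varrho^{-4}$. Write $\varrho_t$ for the value of $\varrho$ at $(X_t,Y_t)$, and put
\[
Z=E\int_0^\tau e^{-t/T}\omega(\varrho_t)\varrho_t^{-4-\delta}dt\;,\qquad
S_r=E\int_0^\tau e^{-t/T}\one\{X_t=Y_t\le r\}\,dt\;.
\]
Both are finite. Dynkin's formula gives
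\begin{equation}\label{dyn}
c_1K^\delta Z\le C\omega(\varrho_0)\varrho_0^{-2}+CZ+C\sum_r\omega(r)\,r^{-4}S_r\;,
\end{equation}
where $r$ runs over $K,2K,4K,\dots$

By an exponential moment, for $s\le2r^2$,
\[
P[X_{u+s}\vee Y_{u+s}\le r\,|\,\ms F_u]\le Ce^{-(X_u\vee Y_u)/r}\le Ce^{-\varrho_u/2r}\;.
\]
Use this bound with $u=0$ for the part $t\le2r^2$ of $S_r$. For $t>2r^2$, write $t=u+s$, average over $s\in[r^2,2r^2]$, and take the geometric mean of this bound and that of Lemma \ref{split}. We obtain
\[
S_r\le Cr^2e^{-\varrho_0/4r}+Cr^{-\delta}\,E\int_0^\tau e^{-u/T}e^{-\varrho_u/4r}\,du\;.
\]
For $b\in\{2,4+\delta\}$ we have $\sum_r\omega(r)r^{-b}e^{-\varrho/4r}\le C\omega(\varrho)\varrho^{-b}$. So \eqref{dyn} becomes
\[
c_1K^\delta Z\le C\omega(\varrho_0)\varrho_0^{-2}+CZ\;.
\]
Fix $K$ so large that the last term is absorbed. Then $Z\le Ck_T(x,y)$, and the integral in the statement is at most $C(K)Z$.
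\end{proof}

\subsection{Resampling}
Let $\eta^D$ be the random configuration obtained from $\eta$ by replacing the values in $D$ by independent Bernoulli variables of parameter $\alpha$. The next result states that this operation almost commutes with the dynamics. Relative entropy is denoted by $H(\cdot|\cdot)$.

\begin{proposition}\label{ent}
Let $\eta$ be a configuration, $D\subset\bb N$, and $T\ge1$ an integer. Start the process from $\eta$, and let $\hat\eta(T)=\eta(T)^{D_T}$. Then
\[
H\big(\operatorname{Law}(\hat\eta(T))\,\big|\,\operatorname{Law}(\eta^D)P_T\big)\le C\,\ms E_T(D)\;.
\]
\end{proposition}

\begin{proof}
We first isolate independent noise in the boundary dynamics. By \eqref{H}, $e^{tL_l}(\xi,\cdot)\ge c\,\mu$ for all $\xi$ and all $t\ge1/3$. Condition on the clocks and on $\eta(n-1)$, and suppose that $E_n$ occurs. Consider the pair formed by the value of the ball created in $(n-1,n]$ and the configuration on $\Lambda_p^*$ at time $n$. Its law depends only on the configuration on $\Lambda_p^*$ at time $n-1$, the time of the ring and the value read. It is bounded below by $\theta_0\operatorname{Ber}(\alpha)\otimes\mu$, for some $\theta_0>0$, by \eqref{H} and the previous bound applied before and after the ring.

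We may therefore construct the process at integer times as follows. On $E_n$, toss a coin of bias $\theta_0$. On heads, the new ball receives a value $B_n\sim\operatorname{Ber}(\alpha)$, and the configuration on $\Lambda^*_p$ is an independent sample of $\mu$. On tails, use the residual law. On $E_n^c$, use the ordinary construction. Let $\Xi$ denote all the randomness used for the boundary chain, coins included, other than the clocks and the $B_n$.

On heads the new ball is still at site $1$ at time $n$, and from that time on we call it a \emph{decoy}. Call \emph{hidden} the unread decoys and the unread balls which started in $D$. Let $U_t$ be the set of their positions.

Let $\ms K$ be generated by $\Xi$ and by the rings of those bonds which, at the time of the ring, do not have both endpoints in $U$. It determines the process $U$ and the motion of the other balls. Its law does not depend on the initial configuration. Let $\vartheta_1,\dots,\vartheta_J$ be the values of the hidden balls read up to time $T$, at times $t_1<\dots<t_J$. The number $J$ and these times are $\ms K$-measurable. The restriction of $\eta(T)$ to the complement of $U_T$ is a function of $\ms K$, of $\vartheta$, and of the initial configuration outside $D$.

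Given $(\ms K,\vartheta)$, the values of $\hat\eta(T)$ on $U_T$ are independent $\operatorname{Ber}(\alpha)$ variables. For the process started from $\eta^D$, the same is true of the values of $\eta(T)$ on $U_T$, and the $\vartheta_k$ are independent $\operatorname{Ber}(\alpha)$ variables given $\ms K$. Let $\ms K_k=\sigma(\ms K,\vartheta_1,\dots,\vartheta_{k-1})$. By data processing and the chain rule, the entropy in the statement is at most
\[
\frac1{\chi(\alpha)}\,E\sum_{k\le J}\big(P[\vartheta_k=1\,|\,\ms K_k]-\alpha\big)^2\;,
\]
computed for the process started from $\eta$. If the ball read at $t_k$ is a decoy, its value is independent of the clocks and of $\ms K_k$. Hence $|P[\vartheta_k=1|\ms K_k]-\alpha|\le b^0_k+b^1_k$, where $b_k^i$ is the probability, given $\ms K_k$, that this ball started in $D^i=\{x\in D:\eta_x=i\}$.

Fix $i$, and let $V_t$ be the set of positions of the hidden balls of value $i$. Realize the clocks through two independent families: $\mf N$ is used on the bonds which are not internal to $V$, and $\mf N'$ on the internal ones. This does not change their law. The set $V_t$ is then the process of the previous subsection, with $\theta=\theta_0P[B_1=i]$, and each ball of $D^i$ moves as a walker.

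The $\sigma$-field $\ms N=\sigma(\mf N,\Xi,(B_n))$ determines $\ms K$. It also determines $\vartheta$, since $\vartheta_k=i$ if and only if $1\in V_{t_k-}$. Let $g(t)=P[1\in D^i_t\,|\,\ms N]$, which depends only on $\mf N$ and the marks up to time $t$. By Jensen's inequality, and because $(0,1)$ rings at rate one,
\[
E\sum_{k\le J}(b^i_k)^2\le E\sum_{k\le J}g(t_k-)^2\le E\int_0^Tg(t)^2dt=\sum_{x,y\in D^i}\int_0^TP_{x,y}[X_t=Y_t=1]\,dt\;.
\]
The last identity holds because two walkers are independent given $\ms N$. Proposition \ref{two} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t4}: the coupling}\label{s4}

Fix $0<a<1/2$; constants may depend on $a$. In this section the durations of all couplings are integers. Couplings are chosen measurably in the initial states, which is possible on a compact metric space. Let $w(x)=x^{-1-2a}$, $w(D)=\sum_{x\in D}w(x)$, and
\[
d(\eta,\zeta)=\one\{\eta\ne\zeta\text{ on }\Lambda_p^*\}+\sum_{x\ge1}w(x)|\eta_x-\zeta_x|\;.
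\]
This bounded metric induces the product topology. Let $\ms W_S$ be the Wasserstein distance associated to the metric $1\wedge S^ad$. It is convex in each argument and increasing in $S$. Since $(x+y)^2\ge xy$ and $1+z\ge z^{2a}$,
\begin{equation}\label{Ew}
\ms E_T(D)\le T^{2a}w(D)^2\;,\qquad \ms E_T(D)\le R^{4a}w(D)^2\ \text{ if }D\subset[1,R]\;.
\end{equation}
Moreover,
\begin{equation}\label{wD}
E[w(D_t)]\le C\min\{w(D),t^{-a}\}\;.
\end{equation}
The bound by $t^{-a}$ follows from \eqref{Dt}. For the other one, monotonicity and the variance of $q_t$ give $q_t(z)\le3t/z^3$. By \eqref{rw}, $Q_t(x,y)\le12y/x^2$ for $y\le x/2$, whence $Q_tw\le Cw$.

\begin{lemma}\label{coup}
Let $\eta,\zeta$ agree on $\Lambda_p^*$. Let $h=\eta-\zeta$, let $D$ be its support, and let $t\ge1$. There exist a coupling of $\eta(t),\zeta(t)$, two copies $D_t,D'_t$ of the evolved set, an event $\ms S$ and a random function $e:\bb N\to[-3,3]$ such that:
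\begin{itemize}
\item[(a)] $P[\ms S^c]\le C\ms E_t(D)^{1/2}$;
\item[(b)] on $\ms S$, $\eta(t)=\zeta(t)$ outside $D_t\cup D_t'$, and $\eta(t)-\zeta(t)=Q_th+e$;
\item[(c)] $E[\<e,\one_I\>^2]\le C|I|$ for all finite $I$.
\end{itemize}
\end{lemma}

\begin{proof}
The configurations $\eta^D$ and $\zeta^D$ have the same law. By Proposition \ref{ent} and Pinsker's inequality, we may couple $\hat\eta(t)$ and $\hat\zeta(t)$ so that $\ms S=\{\hat\eta(t)=\hat\zeta(t)\}$ satisfies (a). Glue to them $(\eta(t),D_t)$ and $(\zeta(t),D'_t)$, using the conditional laws. Set
\[
e=[\eta(t)-\hat\eta(t)]-[\zeta(t)-\hat\zeta(t)]-Q_th\;.
\]
Then (b) holds. The first bracket equals $\one_{D^1_t}-B\one_{D_t}$, where $D^1=\{x\in D:\eta_x=1\}$ and $B$ is an independent Bernoulli field. The second has the same form. By \eqref{Dt}, $e$ is centered and (c) holds.
\end{proof}

In the setting of this lemma, \eqref{wD} gives
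\begin{equation}\label{W1}
\ms W_S(\delta_\eta P_t,\delta_\zeta P_t)\le C\ms E_t(D)^{1/2}+CS^a\min\{w(D),t^{-a}\}\;.
\end{equation}
By \eqref{Ew}, for all probability measures $\pi,\pi'$ and all $0\le t\le S$,
\begin{equation}\label{W2}
\ms W_S(\pi P_t,\pi'P_t)\le C\,\ms W_S(\pi,\pi')\;.
\end{equation}

\subsection{Configurations with close profiles}
For $h:\bb N\to\bb R$, let
\[
\|h\|_T=\sup_{x\ge1}\frac{|h(1)+\dots+h(x)|}{x+\sqrt T}\;.
\]
Suppose that $e$ is a random function with $|e|\le A$ and $E[\<e,\one_{[1,x]}\>^2]\le A^2x$ for all $x$. Comparing $x$ with the largest square $j^2\le x$, we get
\begin{equation}\label{noise}
E\|e\|_T^2\le CA^2\Big\{T^{-1/2}+\sum_{j\ge1}\frac{j^2}{(j^2+\sqrt T)^2}\Big\}\le CA^2T^{-1/4}\;.
\end{equation}

\begin{lemma}\label{dens}
As $T\to\infty$, $\|\eta-\alpha\|_T\to0$ $\nu$-almost surely.
\end{lemma}

\begin{proof}
Consider the two-sided stationary process, which is ergodic because $\nu$ is extremal. Let $\kappa_x(s)=Q_s\one_{[1,x]}(1)$. Apply \eqref{duh} on $[-t,0]$ and let $t\to\infty$:
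\[
\sum_{y=1}^x[\eta_y(0)-\alpha]=\int_0^\infty[\eta_0(-s)-\alpha]\,\kappa_x(s)\,ds+M^x\;,\qquad E[(M^x)^2]\le x\;.
\]
We have $\kappa_x(0)=1$ and $\int\kappa_x=x$. By \eqref{rw},
\[
s\,\kappa_x'(s)=(x+1)q_s(x+1)-xq_s(x)-q_s(1)\le0\;.
\]
By Birkhoff's theorem and an integration by parts, the integral is almost surely $o(x)$. By the Borel--Cantelli lemma, so is $M^x$ along the squares. The left-hand side has bounded increments, so it is almost surely $o(x)$.
\end{proof}

The next lemma removes discrepancies of opposite signs.

\begin{lemma}\label{ann}
Let $\ell\ge1$, $s\ge\ell^2$ and $n=16s$. Partition $(n,\infty)$ into consecutive intervals $I$ of length $\ell$, and let $w_I=w(\min I)$. If $\eta,\zeta$ agree on $\{-p,\dots,n\}$, there is a coupling such that
\[
E[d(\eta(s),\zeta(s))]\le C\sum_Iw_I\,|\<\eta-\zeta,\one_I\>|+C\ell s^{-1/2}d(\eta,\zeta)\;.
\]
\end{lemma}

\begin{proof}
In each interval $I$, form as many pairs of opposite discrepancies as possible. This leaves $|\<\eta-\zeta,\one_I\>|$ single ones. By the triangle inequality for the Wasserstein distance of $d$, and the Feller property, it is enough to treat one single discrepancy and one pair.

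For a single discrepancy at $x>n$, use the same randomness for both processes. The discrepancy jumps at rate $2$, so it makes fewer than $x/2$ jumps by time $s$, except with probability $e^{-x/4}$. The expected distance is at most $Cw(x)$.

For a pair at $x<y<x+\ell$, do the same, but use independent clocks on the bond joining the two discrepancies when they are neighbors. Their distance is then a symmetric random walk, and they disappear when it hits $0$. The expected distance is at most $Cw(x)\ell s^{-1/2}+Ce^{-x/4}\le Cw(x)\ell s^{-1/2}$.
\end{proof}

Given $M\ge1$, define
\[
|h|_T=\sup\big\{|Q_sh(x)|:s\ge T/2\,,\ x\le2M\sqrt s\big\}\;.
\]
This seminorm is non-increasing in $T$, and
\begin{equation}\label{semi}
|Q_th|_T\le|h|_T\;,\qquad |h|_T\le CM\|h\|_T\;.
\end{equation}
The second bound follows by summation by parts, since unimodality gives
\[
\sum_z|q_s(z+1)-q_s(z)|\,(|z|+b)\le C+2b\,q_s(0)\;,\qquad b\ge0\;.
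\]
Given also $\epsilon,\kappa>0$, let
\[
\ms C_T=\big\{(\eta,\zeta):d(\eta,\zeta)\le\epsilon T^{-a}\,,\ |\eta-\zeta|_T\le\kappa-50\,T^{-1/16}\big\}\;.
\]

\begin{lemma}\label{step}
There is a constant $C_1$ with the following property. For every $\epsilon\in(0,1)$ there exist $M,\kappa,T_1$ such that, if $T\ge T_1$, $3T/2\le T'\le3T$ and $(\eta,\zeta)\in\ms C_T$, then some coupling satisfies $P[(\eta(T),\zeta(T))\in\ms C_{T'}]\ge1-C_1\epsilon$.
\end{lemma}

\begin{proof}
The parameters $M,\kappa,\ell,s$ are chosen below, independently of $T$. Let $h=\eta-\zeta$, $n=16s$ and $t=T-s\ge T/2$. Apply Lemma \ref{coup} up to time $t$. By \eqref{Ew}, $P[\ms S^c]\le C\epsilon$. Let $\ms S'\subset\ms S$ be the event that, in addition, $D_t\cup D'_t$ misses $[1,n]$. By \eqref{Dt}, $P[\ms S\setminus\ms S']\le Cn^2/\sqrt T$. During the last $s$ units of time use Lemma \ref{ann} on $\ms S'$, and independent evolutions otherwise.

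Let $m_I=E[\,|\<\eta(t)-\zeta(t),\one_I\>|\,;\ms S]$. By \eqref{Dt}, $m_I\le C\ell\min\{1,\min I/\sqrt T\}$. If $I\subset[1,M\sqrt T]$, then (b) and (c) of Lemma \ref{coup} also give $m_I\le\ell\kappa+C\sqrt\ell$. Use the first bound for the intervals which start below $\sqrt T/M$ or end above $M\sqrt T$, and the second one for the others. With \eqref{wD}, this yields
\[
T^aE[d(\eta(T),\zeta(T));\ms S']\le C\big\{M^{2a-1}+M^{-2a}+(\kappa+\ell^{-1/2})M^{2a}+\ell s^{-1/2}\big\}\;.
\]
Choose $M$, then $\kappa$ and $\ell$, then $s$, so that the right-hand side is at most $\epsilon^2$. By Markov's inequality, for large $T$ the first condition defining $\ms C_{T'}$ fails with probability at most $C\epsilon$.

On $\ms S$ we have $\eta(T)-\zeta(T)=Q_th+e'$, where
\[
e'=e+[\eta(T)-\eta(t)]-[\zeta(T)-\zeta(t)]\;.
\]
The sum of either bracket over $[1,x]$ is bounded by the number of rings of two bonds in a time $s$. So \eqref{noise} applies to $e'$, with $A=C(s)$. By \eqref{semi}, $P[\,|e'|_T>T^{-1/16}]\le C(s,M)T^{-1/8}$. On $\ms S$ and outside this event,
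\[
|\eta(T)-\zeta(T)|_{T'}\le\kappa-49\,T^{-1/16}\le\kappa-50\,(T')^{-1/16}\;,
\]
because $(2/3)^{1/16}<49/50$.
\end{proof}

\subsection{A renewal scheme}
The following scheme is used twice. Fix integers $T_0\ge10$ and $T\ge4T_0$, and subsets $\ms B_s$, $s\ge T_0$, of the state space of a process. An \emph{attempt} started at an integer time $u\le T/2$ is defined as follows. Let $t_k=\lfloor2^{-k}(T-u)\rfloor$, and let $m$ be the index such that $T_0\le t_m<2T_0$. Let $s_k=t_{k-1}-t_k$ for $1\le k\le m$, and $s_0=2s_1$. Then
\[
T_0\le s_m\le2T_0\;,\qquad 3/2\le s_{k-1}/s_k\le3\;,\qquad T/4\le s_1\le T\;.
\]
For $k=m,m-1,\dots,0$, we test at time $u+t_k$ whether the state belongs to $\ms B_{s_k}$. The attempt is abandoned at the first negative test, and it \emph{succeeds} if there is none. Before each attempt the process may \emph{idle} for an integer number of units of time. Let $\ms I$ be the total idle time in $[0,T/2]$.

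\begin{lemma}\label{ren}
Suppose that, given the past, the first test of each attempt is positive with probability at least $p_0>0$, and each later test with probability at least $1-\delta\ge3/4$. Then
\[
P[\text{no attempt succeeds}]\le8\delta+\frac{4T_0}{p_0\sqrt T}+\frac2T\,E[\ms I]\;.
\]
\end{lemma}

\begin{proof}
Condition on the past at the start of an attempt, and let $b_k$ be the probability of passing the tests $m,\dots,k$. Then $b_k\le(4/3)^kb_0$, $b_{k+1}-b_k\le\delta b_{k+1}$, and $b_0\ge p_0(3/4)^m\ge p_0T^{-1/2}$. The expected duration of the attempt, on the event that it fails, is at most
\[
2T_0+\sum_{k<m}2^{-k}T\,\delta\,(4/3)^{k+1}b_0\le b_0\,\big\{2T_0\sqrt T/p_0+4\delta T\big\}\;.
\]
At most one attempt succeeds, so the sum of the $b_0$ over all attempts has expectation at most $1$. If none succeeds, failed attempts and idle periods cover $[0,T/2]$. Markov's inequality concludes the proof.
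\end{proof}

\begin{proposition}\label{nat}
As $T\to\infty$, $\int\ms W_T(\delta_\eta P_T,\nu)\,\nu(d\eta)\to0$.
\end{proposition}

\begin{proof}
Fix $\epsilon\le1/(4C_1)$, and take $M,\kappa,T_1$ from Lemma \ref{step}. By \eqref{semi}, there is $\kappa'>0$ such that $\|h\|_t\le6\kappa'$ implies $|h|_t\le\kappa/2$, for all $t$. By Lemma \ref{dens}, we may choose $T_0\ge T_1$ so that $50\,T_0^{-1/16}\le\kappa/2$ and the set $\Gamma=\{\|\eta-\alpha\|_{T_0}\le\kappa'\}$ has $\nu(\Gamma)\ge1-\epsilon$.

Start two processes from independent samples of $\nu$, and run the scheme for the pair, with $\ms B_s=\ms C_s$. The pair idles until both coordinates are in $\Gamma$. While idling, and up to the first test of an attempt, the coordinates evolve independently. Between two tests they are coupled by Lemma \ref{step}. Intermediate times are filled in with independent bridges. Each coordinate is then a Markov chain with kernel $P_1$, even given the initial state of the other. In particular, $E[\ms I]\le2\epsilon T$.

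It remains to examine the first test. Choose $n$ so large that $w((n,\infty))\le\epsilon(2T_0)^{-a}$ and that, with probability at least $1/2$, each bond $(x,x+1)$, $x>n$, rings at most $\kappa'x$ times in a time $2T_0$. By Lemma \ref{acc}, the following event has probability at least some $p_0>0$, independent of $T$ and of the initial pair in $\Gamma\times\Gamma$. In both copies this bound on the rings holds, the bond $(n,n+1)$ does not ring, and the configuration on $\{-p,\dots,n\}$ at the time of the test equals a fixed accessible one. On this event $\|\eta-\zeta\|_{T_0}\le6\kappa'$ at that time, and the test is positive.

By Lemma \ref{ren}, for large $T$ an attempt succeeds with probability at least $1-C\epsilon$. In that case $T^ad(\eta(T),\zeta(T))\le2\epsilon$. Given $\eta(0)$, the law of $\zeta(T)$ is $\nu$. The integral is therefore at most $C\epsilon$ for large $T$.
\end{proof}

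\subsection{Arbitrary initial configurations}
Fix $\sigma\in(0,1/4]$, and let $R=\lfloor\sigma\sqrt T\rfloor$ and $S=\lceil\sigma T\rceil$. Let $\ms G_T$ be the set of configurations $\zeta$ such that
\[
\ms W_{\sigma T}(\delta_\eta P_T,\nu)\le C_2\,\sigma^a\quad\text{for every $\eta$ which agrees with $\zeta$ on }\{-p,\dots,R\}\;.
\]
It is a cylinder set.

\begin{lemma}\label{good}
There is a choice of $C_2$, independent of $\sigma$, such that $\nu(\ms G_T)\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $D=(R,\infty)$, and let $\nu^D$ be the law of $\zeta^D$ when $\zeta\sim\nu$. We claim that
\begin{equation}\label{ref}
\ms W_T(\nu^DP_{T-S},\nu)\longrightarrow0\;.
\end{equation}
Fix $\epsilon\in(0,1)$, and let $T_*=\lfloor c\,\sigma^2\epsilon^{1/a}T\rfloor$. If $c$ is small, then $d(\zeta,\zeta^D)\le\epsilon T_*^{-a}$ and $T_*\le T/4$. By Lemma \ref{dens} and \eqref{noise}, $\|\zeta-\zeta^D\|_{T_*}\to0$ in probability. So $(\zeta,\zeta^D)\in\ms C_{T_*}$ with probability tending to $1$.

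Apply Lemma \ref{step} with the successive durations $T_*,2T_*,\dots,2^{j-1}T_*$, where $T/4<2^jT_*\le T/2$. There are $j\le C\log(2/\sigma\epsilon)$ steps. Use \eqref{W2} for the time which remains until $T-S$. The upper limit of the left-hand side of \eqref{ref} is then at most $C\epsilon\log(2/\sigma\epsilon)$. Letting $\epsilon\to0$ proves the claim.

Let $f(\xi)=\ms W_S(\delta_\xi P_S,\nu)\in[0,1]$. By \eqref{W2}, $f$ is $C$-Lipschitz for the metric $1\wedge S^ad$. By Proposition \ref{nat} and \eqref{ref}, $\int f\,d(\nu^DP_{T-S})\to0$. Hence there are numbers $\epsilon_T\to0$ such that, for $\zeta$ in a set whose $\nu$-measure tends to $1$, the mean of $f$ under $\operatorname{Law}(\zeta^D)P_{T-S}$ is at most $\epsilon_T$.

Take such a $\zeta$, and let $\eta$ agree with it on $\{-p,\dots,R\}$. Then $\eta^D$ and $\zeta^D$ have the same law, and $\ms E_{T-S}(D)\le C(\sigma)$ by \eqref{Ew}. By Proposition \ref{ent} and the entropy inequality, for all $A>0$,
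\[
E[f(\hat\eta(T-S))]\le A^{-1}\{C(\sigma)+e^A\epsilon_T\}\;.
\]
So this expectation tends to $0$, uniformly in $\eta$. Finally, by convexity and \eqref{wD},
\[
\ms W_S(\delta_\eta P_T,\nu)\le E[f(\eta(T-S))]\le E[f(\hat\eta(T-S))]+CS^a(T-S)^{-a}\;.
\]
The last term is at most $C\sigma^a$.
\end{proof}

\begin{proposition}\label{mix}
There is a constant $C$ such that, for all $\sigma\in(0,1/4]$,
\[
\limsup_{T\to\infty}\ \sup_\eta\ \ms W_{\sigma T}(\delta_\eta P_T,\nu)\le C\sigma^a\;.
\]
\end{proposition}

\begin{proof}
Let $\ms A_T=\{\eta:d(\eta,\zeta)<(\sigma T)^{-a}\text{ for some }\zeta\in\ms G_T\}$. Take $\eta\in\ms A_T$, with $T$ large, and a corresponding $\zeta$. Let $\eta'$ equal $\zeta$ up to site $R$, and $\eta$ beyond $R$. The configurations $\eta,\eta'$ differ on a set $D\subset[1,R]$, and by \eqref{Ew}
\[
\ms E_T(D)^{1/2}\le R^{2a}(\sigma T)^{-a}\le\sigma^a\;.
\]
By \eqref{W1} and the definition of $\ms G_T$,
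\begin{equation}\label{A}
\ms W_{\sigma T}(\delta_\eta P_T,\nu)\le C\sigma^a\;,\qquad\eta\in\ms A_T\;.
\end{equation}
By Markov's inequality and Lemma \ref{good}, if $T$ is large and $T\le T'\le3T$,
\[
P_\eta[\eta(T)\notin\ms A_{T'}]\le\nu(\ms G_{T'}^c)+3^aC\sigma^a\le C_3\sigma^a\;.
\]
We may assume that $C_3\sigma^a\le1/4$, since $\ms W_{\sigma T}\le1$.

Run the scheme for a single process, without idling, with $\ms B_s=\ms A_s$ and $T_0$ large. By Lemma \ref{acc}, $\nu$ charges the configurations whose restriction to $\Lambda_p^*$ lies in the support of $\mu$. So for $s\ge T_0$ the cylinder set $\ms G_s$ contains one of them. By the same lemma, the first test is positive with probability at least some $p_0>0$.

By Lemma \ref{ren}, with probability at least $1-8C_3\sigma^a-o(1)$, uniformly in the initial configuration, some attempt passes its test $k=1$. This happens at a stopping time $T-s_1$, with $T/4\le s_1\le T$, at which the process is in $\ms A_{s_1}$. The strong Markov property, \eqref{A}, the bound $\ms W_{\sigma T}\le4^a\ms W_{\sigma s_1}$ and convexity give the result.
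\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\psi_t=P_tf-E_\nu[f]$. Let $n(t)=\|\psi_t\|_\infty$, which is non-increasing. For integer $t$, let $\lambda(t)$ be the Lipschitz constant of $\psi_t$ for $d$, and put $m(t)=t^an(t)+\lambda(t)$. By Lemma \ref{coup}, \eqref{Ew} and \eqref{wD},
\begin{equation}\label{lip}
\lambda(t+s)\le C\,[s^an(t)+\lambda(t)]\;,\qquad s\ge1\;.
\end{equation}
In particular, $\lambda(t)$ is finite. The function $\psi_t$ is $2t^{-a}m(t)$-Lipschitz for $1\wedge t^ad$. Apply Proposition \ref{mix} with $T=(K-1)t$ and $\sigma=1/(K-1)$. For each integer $K\ge5$, we get
\begin{equation}\label{osc}
(Kt)^a\,n(Kt)\le C\,m(t)\;,\qquad t\ge t_0(K)\;,
\end{equation}
with $C$ independent of $K$.

Fix integers $A\ge5$ and $k\ge1$. By \eqref{lip} and \eqref{osc}, for $t$ large and $0\le j<k$,
\[
\lambda(A^{j+1}t)\le C\,[A^am(t)+\lambda(A^jt)]\;.
\]
Hence $m(A^kt)\le C_4^kA^am(t)$, with $C_4$ independent of $A$ and $k$. Given $\epsilon>0$, choose $A$ and then $k$ so that $C_4^kA^a\le A^{k\epsilon}$. Then $m(t)\le Ct^\epsilon$ along a geometric sequence of times. By monotonicity, $n(t)\le Ct^{-a+\epsilon}$ for all real $t\ge1$. Since $a<1/2$ is arbitrary, this is the stated bound. It implies that $\nu$ is the only invariant probability measure.
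\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s5}

In this section $\eta(t)$ has generator $L_N$. Fix $0<\epsilon<1/4$. We claim that
\begin{equation}\label{fin}
\sup_\eta|E_\eta[\eta_0(t)]-\alpha|\le C\,\{t^{-1/2+\epsilon}+N^{-1+2\epsilon}\}\;.
\end{equation}
Couple the process with the one on the half-line, using the same randomness. They agree on $\Lambda_p^*$ up to time $t$, unless a ball read by then has visited $N-1$. Tracing the balls backwards from the rings of $(0,1)$, we see that for $t\le N^{2-\epsilon}$ this has probability at most $CN^2\exp\{-N^{\epsilon/2}\}$. For such $t$, \eqref{fin} follows from Theorem \ref{t4} with $\epsilon/2$ in place of $\epsilon$. The left-hand side of \eqref{fin} is non-increasing in $t$, which covers larger times.

The next lemma is a dyadic estimate in the style of \cite{pu}.

\begin{lemma}\label{avg}
Let $v(t)^2=\sup_\eta E_\eta[(\int_0^t[\eta_0(s)-\alpha]\,ds)^2]$. Then
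\[
v(t)\le C\{t^{1/2+\epsilon}+tN^{-1+2\epsilon}\}\;.
\]
\end{lemma}

\begin{proof}
Let $b(t)$ be the integral over $[0,t]$ of the right-hand side of \eqref{fin}. By the Markov property, $v(2t)^2\le2v(t)^2+2v(t)b(t)$, so that $v(2t)\le\sqrt2\,v(t)+b(t)$. Since $v(t)\le t$, iteration gives $v(t)\le\sum_{j\ge0}2^{j/2}b(2^{-j-1}t)$, which is the desired bound.
\end{proof}

Let $Q^N_t$ be the semigroup of the walk killed at $0$ and $N$, and write $\bar u_N(x)=\bar u(x/N)$. Functions $\phi$ on $\Lambda_N$ are extended by $0$. As in \eqref{duh},
\begin{equation}\label{duhN}
\<\eta(t)-\bar u_N,\phi\>=\<\eta(0)-\bar u_N,Q^N_t\phi\>+B_t(\phi)+M_t(\phi)\;,
\end{equation}
where $B_t(\phi)=\int_0^t[\eta_0(s)-\alpha]\,Q^N_{t-s}\phi(1)\,ds$. The term $M_t(\phi)$ is the final value of a martingale with predictable quadratic variation
\begin{equation}\label{qv}
\int_0^t\sum_{x=0}^{N-1}\big[Q^N_{t-s}\phi(x+1)-Q^N_{t-s}\phi(x)\big]^2c_x(\eta(s))\,ds\le\<\phi,\phi\>\;.
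\end{equation}
Here $c_x=(\eta_x-\eta_{x+1})^2$ for $x<N-1$, and $0\le c_{N-1}\le1$.

\begin{lemma}\label{bdry}
If $\phi$ has total variation $V$ and is supported in an interval of length $\ell$, then $E_\eta[B_t(\phi)^2]^{1/2}\le CV\ell^{2\epsilon}$ for all $t$ and $\eta$.
\end{lemma}

\begin{proof}
Write $\phi(x)=\sum_{j=1}^{N-1}\phi_j\sin(\pi jx/N)$. The trivial bound and a summation by parts give $|\phi_j|\le CV\min\{\ell/N,1/j\}$. The $j$-th eigenvalue $\lambda_j=4\sin^2(\pi j/2N)$ is of order $(j/N)^2$. By an integration by parts and Lemma \ref{avg}, the $L^2$ norm of $\int_0^te^{-\lambda_j(t-s)}[\eta_0(s)-\alpha]\,ds$ is at most
\[
e^{-\lambda_jt}v(t)+\lambda_j\int_0^te^{-\lambda_js}v(s)\,ds\le C(N/j)^{1+2\epsilon}\;.
\]
As $\sin(\pi j/N)\le\pi j/N$, the norm of $B_t(\phi)$ is at most
\[
CV\sum_j\min\{\ell/N,1/j\}\,(N/j)^{2\epsilon}\le CV\ell^{2\epsilon}\;.\qedhere
\]
\end{proof}

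\begin{proof}[Proof of Theorem \ref{t1}]
Start from $\mu_N$ and let $t\to\infty$ in \eqref{fin}. This gives the first bound at $x=0$. It extends to all $x$, because $\rho_N$ interpolates linearly between $\rho_N(0)$ and $\rho_N(N):=\beta$. Letting $t\to\infty$ in \eqref{duhN} gives, with the notation of Lemma \ref{bdry},
\begin{equation}\label{stat}
E_{\mu_N}\big[\<\eta-\bar u_N,\phi\>^2\big]^{1/2}\le\<\phi,\phi\>^{1/2}+CV\ell^{2\epsilon}\;.
\end{equation}
Take $\phi=\one_I$ for the second bound, and $\phi=G(\cdot/N)$ for $G\in C^1$. Continuous functions are handled by approximation.
\end{proof}

Let $H_t$ be the heat semigroup on $[0,1]$ with zero boundary values.

\begin{proof}[Proof of Theorem \ref{t3}]
It is enough to test against a finite linear combination $G$ of the functions $\sin(\pi jr)$. Take $\phi=G(\cdot/N)$ in \eqref{duhN} at time $tN^2$, and divide by $N$. The last two terms vanish in $L^2$, by \eqref{qv} and Lemma \ref{bdry}. Since $Q^N_{tN^2}\phi-H_tG(\cdot/N)\to0$ uniformly, the first one converges in probability to $\int(u_0-\bar u)H_tG\,dr=\int[u(t,\cdot)-\bar u]\,G\,dr$.
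\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $x_N/N\to r\in(0,1)$. Every limit point of $\mu_N$ seen from $x_N$ is invariant for the symmetric exclusion process on $\bb Z$. Such a measure is a mixture of homogeneous Bernoulli product measures \cite[Chapter VIII, Section 1]{lig}. By the second bound in Theorem \ref{t1}, it is the one of density $\bar u(r)$. Averaging over blocks, we get for continuous $F$ that
\begin{equation}\label{loc}
\frac1N\sum_xF(x/N)\,c_x\longrightarrow\int_0^12\chi(\bar u)F\,dr\quad\text{in }L^1(\mu_N)\;.
\end{equation}

By \eqref{stat} and approximation in $L^2([0,1])$, we may assume that $G$ is a finite linear combination of the functions $\sin(\pi jr)$. Use \eqref{duhN} for the stationary process at time $tN^2$, and divide by $\sqrt N$. The boundary term vanishes, by Lemma \ref{bdry}. By \eqref{stat}, the first term has $L^2$ norm at most $C(G)e^{-ct}$.

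The jumps of the rescaled martingale tend to $0$ uniformly. By \eqref{qv} and \eqref{loc}, its quadratic variation converges in probability, at all intermediate times, to a deterministic continuous function. The final value of this function is
\[
2\int_0^t\!\!\int_0^1\chi(\bar u)(\partial_rH_sG)^2\,dr\,ds\;.
\]
By the martingale central limit theorem \cite[Theorem 7.1.4]{ek}, the martingale term converges to a centered Gaussian variable with this variance. Now let $t\to\infty$. Since $\Delta\chi(\bar u)=-2(\beta-\alpha)^2$,
\[
\frac d{ds}\int\chi(\bar u)(H_sG)^2=-2\int\chi(\bar u)(\partial_rH_sG)^2-2(\beta-\alpha)^2\int(H_sG)^2\;.
\]
The limiting variance is thus $\int\chi(\bar u)G^2-(\beta-\alpha)^2\int G\,(-\Delta)^{-1}G$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{t5}}\label{s6}

Fix $n\ge2m$, and suppose that at time $0$ the sites $1,\dots,n$ all have the value $i$. Regard each majority update as the replacement of the ball at site $1$ by a new one. Let $F_t$ be the set of positions of the balls which started beyond $n$ or were inserted by the right reservoir. Let $\tau$ be the time of the first update at which $|F_t\cap[2,2m]|\ge m$. Before $\tau$, all balls outside $F_t$ have the value $i$, and every update writes $i$.

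\begin{lemma}\label{maj}
For large $N$, $P[\tau\le N^{5/2}]\le C/n+CN^{-1/2}$ and $P[N<\tau\le N^{5/2}]\le CN^{-1/2}$, where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Traced backwards, a ball performs a simple random walk absorbed at $0$ and $N$. To belong to $F_t$, it must reach $n+1$ before $0$. It must also either survive for a time $t$ or reach $N$. Hence, for $x\le2m$,
\[
P[x\in F_t]\le C\min\{n^{-1},t^{-1/2}+N^{-1}\}\;.
\]
By \eqref{prod} applied to the backward paths, $P[A\subset F_t]\le\prod_{x\in A}P[x\in F_t]$. As $m\ge3$ and updates occur at rate one,
\[
P[s<\tau\le N^{5/2}]\le C\int_s^{N^{5/2}}\min\{n^{-3},t^{-3/2}+N^{-3}\}\,dt\;.
\]
Take $s=0$ and $s=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Fix $n$ so that the first bound of Lemma \ref{maj} is at most $1/2$ for large $N$. In any configuration, some value occurs at least $m$ times in $[1,n]$. By exchanges and updates, the other sites of $[1,n]$ can be converted to this value one at a time. Thus, after one unit of time, the configuration is constant on $[1,n]$ with probability at least some $p_0>0$, independent of $N$.

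Start from the stationary state and make successive trials. A trial consists in running the process for one unit of time and then, if the configuration is constant on $[1,n]$, up to the corresponding time $\tau$. It succeeds if $\tau>N^{5/2}$, which has conditional probability at least $p_0/2$. It fails after a time larger than $N+1$ with conditional probability at most $CN^{-1/2}$. So, with probability tending to $1$, a successful trial starts before time $N^2-1$. In that case all the updates in $[N^2,N^{5/2}]$ write the same value.

For $i=0,1$, let $\eta^{(i)}$ start from $\eta(N^2)$ at time $N^2$ and use the same randomness, except that every update writes $i$. With probability tending to $1$, $\eta(N^{5/2})$ equals $\eta^{(0)}(N^{5/2})$ or $\eta^{(1)}(N^{5/2})$. Formula \eqref{duhN} holds for $\eta^{(i)}$, with $\bar u_i$ in place of $\bar u$ and without boundary term. Hence the empirical measure of $\eta^{(i)}(N^{5/2})$ converges in probability to $\bar u_i(r)\,dr$. As $\eta(N^{5/2})$ has the stationary law, the first assertion follows. The second one follows from the particle-hole symmetry.
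\end{proof}

\end{document}
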